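\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Jac{\operatorname{\overline{Jac}}}
\newcommand\jac{\operatorname{Jac}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\ov{\overline}

\title{Simpson Jacobians of tree-like curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of L\'opez Mart\'{\i}n identifies the compactified Simpson
Jacobian of a polarized tree-like curve with a product of compactified
Jacobians of its components, whose degrees are found by a recursive
algorithm. We give a short proof without recursion. The degrees and
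the isomorphism are each given by one formula, whether or not there
are strictly semistable sheaves. We obtain an isomorphism of schemes,
with no restriction on the singularities of the components.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of an integral curve is compactified by the torsion free
sheaves of rank 1, as in the work of Altman and Kleiman \cite{AK}. On
a reducible curve one must also impose a semistability condition, and
this leads to the moduli spaces of Oda and Seshadri \cite{OS},
Seshadri \cite{Se} and Simpson \cite{Si}.

In 2004, L\'opez Mart\'{\i}n \cite[Theorem 4.5]{L} described Simpson's
space $\Jac^d(X)$ for a tree-like curve $X=C_1\cup\dots\cup C_N$ as a
product $\prod_i\Jac^{d_i}(C_i)$. Her proof takes from Teixidor
\cite{T} an ordering of the components and the analysis of stable line
bundles. It then builds Jordan-H\"older filtrations by repeatedly
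cutting the curve, reordering the pieces and testing stability again.
The argument is carried out on closed points.

Later, Esteves \cite[Proposition 3.2]{E} proved that the scheme of
simple sheaves decomposes as a product at separating nodes; see also
Melo, Rapagnetta and Viviani \cite[Theorem D]{MRV}. He also showed
that the coarse moduli space is isomorphic to a fine one for a class
of locally planar curves which includes the tree-like ones. His proof
separates tangent vectors by theta functions, and uses planarity to
show that the coarse space is reduced. More recently, Fava, Pagani and
Viviani classified the compactified Jacobians of curves of compact
type \cite{FPV1}, and used the decomposition of a nodal curve at its
separating nodes to compare different stability conditions
\cite{FPV2}.

In this paper we prove L\'opez Mart\'{\i}n's theorem directly. The
isomorphism restricts a sheaf to each component and twists it by an
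explicit divisor supported at the intersection points, see
\eqref{e:Phi}. The twist is chosen so that $S$-equivalent sheaves have
the same image. We need no ordering of the components, Jordan-H\"older
recursion, theta functions or deformation theory. The ordering and the
algorithm of \cite{L} appear only when we check that her degrees agree
with ours. Her separate results on Kodaira fibers are not considered
here.

Several ingredients are known, and we reprove them. The gluing in
Lemma \ref{l:gluing} is classical; compare \cite{Se} and
\cite[Proposition 3.2]{E}. Testing semistability on tails (Lemma
\ref{l:tails}) appears in Kass and Pagani \cite[\S 3]{KP} and goes back
to the elementary cuts of \cite{OS}. Lemma \ref{l:scaling} is the
usual degeneration of an extension to a direct sum. Deforming a sheaf
at a node by moving a point is the method of the Abel map, as used in
\cite{CK} and \cite[Proposition 4.2]{E}, and formula \eqref{e:moving}
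is akin to the Abel map of \cite[Theorem D]{MRV}. Our contribution is
to organize the proof around the map \eqref{e:Phi}, and to observe
that \eqref{e:moving} extends this map to all families.

The paper is arranged in the following way. In the second part we fix
the notation and state the general facts that we quote. In the third
part we describe the rank 1 sheaves on a tree-like curve and their
semistability. In the fourth part we state the theorem, give two
examples and prove it. The statement on closed points, which is what
the argument of \cite{L} addresses, is complete after Lemma
\ref{l:blocks}. The last two lemmas supply the scheme structure in the
strictly semistable case.

\section{The Simpson Jacobian of a reduced curve}

As in \cite{L}, the ground field $\kappa$ is algebraically closed of
characteristic zero. Schemes are of finite type over $\kappa$. Let $X$
be a projective, reduced and connected curve of arithmetic genus $g$,
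with a polarization $H$ of degree $h$. A {\it subcurve} $D$ is a
reduced union of irreducible components. We write $\ov D$ for the
union of the remaining components, and $h_D=\deg(H|_D)$.

A {\it rank 1 sheaf} is a torsion free coherent sheaf $F$ of generic
rank 1 on every component. Its {\it degree} is $\chi(F)-\chi(\cO_X)$.
We write $F_D$ for $F|_D$ modulo torsion and $F^D$ for the kernel of
$F\to F_D$. Thus $F^D$ is the largest subsheaf of $F$ supported on
$\ov D$. A {\it family} over $T$ is a $T$-flat coherent sheaf on
$X\times T$ whose fibers are rank 1 sheaves.

Fix an integer $d$ and put
$$q=d+1-g,\qquad q_D=\frac{h_D}{h}\,q .$$
A rank 1 sheaf $F$ of degree $d$ has $\chi(F)=q$. It is
{\it semistable} (resp.\ {\it stable}) if $\chi(E)\le q_D$
(resp.\ $<$) for every subsheaf $0\ne E\subsetneq F$, where $D$ is the
support of $E$. We write $[x]$ for the integer part of $x$. The
numbers $k_D$ of \cite{L} are $k_D=q_D-h_Dt$ with $t=[(d-g)/h]$, so
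$k_D\in\Z$ if and only if $q_D\in\Z$.

We quote three facts.

\smallskip
(S) (\cite[Theorem 1.21]{Si}; see also \cite[Proposition 2.3.1 and
\S4.3]{HL}.) Semistability is open in families. The semistable
families of degree $d$ form an algebraic stack $\cM$ of finite type,
the quotient of an open subscheme of a Quot scheme by a general linear
group. There is a morphism $u\colon\cM\to\Jac^d(X)$ to a projective
scheme, through which every morphism from $\cM$ to a scheme factors
uniquely. The closed points of $\Jac^d(X)$ are the $S$-equivalence
classes of semistable rank 1 sheaves of degree $d$.

\smallskip
Here we have kept only the open and closed part of Simpson's space
where the rank is 1 on every component. The stable sheaves and the
stable line bundles form open subschemes $\Jac^d(X)_s$ and
$\jac^d(X)_s$.

\smallskip
(AK) (\cite[\S 8]{AK}.) If $C$ is an integral projective curve, the
projective scheme $\Jac^e(C)$ represents the \'etale sheaf associated
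with the functor of isomorphism classes of families of degree $e$ on
$C$. The line bundles form the open subscheme $\Pic^e(C)$.

\smallskip
(F) (\cite[Theorem 22.5]{M}.) Let $A\to B$ be a local homomorphism of
noetherian local rings, and let $v$ be a map of finite $B$-modules
whose target is $A$-flat. If $v$ is injective modulo $\mathfrak m_A$,
then $v$ is injective and its cokernel is $A$-flat.

\smallskip
By (F) and Nakayama's lemma, a family is invertible near every point
at which its fiber is invertible.

An open subscheme or substack is {\it schematically dense} if no
proper closed subscheme or substack contains it. This property is
preserved by flat base change. Two morphisms to a separated scheme
which agree on a schematically dense open part are equal.

\section{Torsion free sheaves on tree-like curves}

\begin{definition}
The curve $X=C_1\cup\dots\cup C_N$ is {\it tree-like} if every point
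lying on more than one irreducible component $C_i$ is an ordinary
double point whose removal disconnects $X$. We reserve the word
{\it node} for these points. The two subcurves into which a node
divides $X$ are its {\it tails}.
\end{definition}

From now on $X$ is tree-like. Its components and nodes are the
vertices and edges of a tree. The $C_i$ are smooth at the nodes and
have arbitrary singularities elsewhere. The node of a tail $Z$ is
denoted by $P_Z$. If $D$ is a connected subcurve, the connected
components of $\ov D$ are tails, and we denote the set of them by
$\cT(D)$. A node is {\it interior} to $D$ if both components through
it lie in $D$.

\subsection{Gluing}

Let $F_i$ be a family on $C_i$ over $T$ for each $i$, and let $\Sigma$
be a set of nodes. For each $P=C_i\cap C_j$ in $\Sigma$, identify the
line bundles $F_i|_{P\times T}$ and $F_j|_{P\times T}$, as is possible
locally on $T$. The equations
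$$s_i(P)=s_j(P),\qquad P=C_i\cap C_j\in\Sigma,$$
define a subsheaf $F\subset\bigoplus_iF_i$. It is the kernel of a
surjection of $T$-flat sheaves, so it is a family and its formation
commutes with base change. We say that $F$ is {\it glued} from the
$F_i$ at $\Sigma$. It is invertible at a node exactly when the node
belongs to $\Sigma$.

\begin{lemma}\label{l:gluing}
\begin{enumerate}
\item Up to isomorphism, $F$ does not depend on the identifications.
\item A family which is invertible at all nodes is glued from its
restrictions to the $C_i$.
\item Every rank 1 sheaf $F$ on $X$ is glued from the $F_{C_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two choices differ by a unit $c_P$ on $T$ at each $P\in\Sigma$. On
a tree we can solve $c_i/c_j=c_P$ in units $c_i$. Multiplication of
each $F_i$ by $c_i$ gives the isomorphism.

(2) Tensor the family with the exact sequence
$0\to\cO_X\to\bigoplus_i\cO_{C_i}\to\bigoplus_P\kappa(P)\to0$.

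(3) The map $F\to\bigoplus_iF_{C_i}$ is bijective outside the nodes,
hence injective. Since $F$ maps onto each summand, the cokernel at
$P=C_i\cap C_j$ is a quotient both of
$(F_{C_i})_P\simeq\cO_{C_i,P}$ and of
$(F_{C_j})_P\simeq\cO_{C_j,P}$. So it is killed by the maximal ideal
of $P$, and it is either zero or identified with both fibers at $P$.
\end{proof}

\subsection{Semistable sheaves}

Let $F$ be a rank 1 sheaf. Put $\epsilon_P=1$ if $F$ is invertible at
the node $P$, and $\epsilon_P=0$ otherwise. By Lemma \ref{l:gluing},
\begin{equation}\label{e:chi}
\chi(F_D)=\sum_{C_i\subset D}\chi(F_{C_i})
-\sum_{P\text{ interior to }D}\epsilon_P .
\end{equation}
For a tail $Z$ we define
$$n_Z(F)=\chi(F^{\ov Z})=\chi(F)-\chi(F_{\ov Z}),$$
the Euler characteristic of the largest subsheaf supported on $Z$.
Formula \eqref{e:chi} shows that $n_Z$ is locally constant in a glued
family, and that
\begin{equation}\label{e:node}
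n_Z(F)+n_{\ov Z}(F)=\chi(F)-\epsilon_{P_Z}.
\end{equation}
If $D$ is connected, then $F^D=\bigoplus_{Z\in\cT(D)}F^{\ov Z}$,
because $\ov D$ is the disjoint union of these tails. Hence
\begin{equation}\label{e:tails}
\chi(F_D)=\chi(F)-\sum_{Z\in\cT(D)}n_Z(F).
\end{equation}

\begin{lemma}\label{l:tails}
A rank 1 sheaf $F$ of degree $d$ is semistable (resp.\ stable) if and
only if $n_Z(F)\le q_Z$ (resp.\ $<$) for every tail $Z$.
\end{lemma}

\begin{proof}
Necessity follows from the definition. For sufficiency, note that a
proper subsheaf with support $X$ has $\chi<q$, and that a subsheaf
with support $\ov D$ has finite colength in $F^D$. So it is enough to
show that $\chi(F_D)\ge q_D$ (resp.\ $>$) for
$\emptyset\ne D\ne X$. Both sides are additive over the connected
components of $D$, and for connected $D$ formula \eqref{e:tails} gives
\[\chi(F_D)-q_D=\sum_{Z\in\cT(D)}\bigl(q_Z-n_Z(F)\bigr).\qedhere\]
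\end{proof}

\section{The description for tree-like curves}

We call the node $P_Z$ {\it integral} if $q_Z\in\Z$. Since
$q_Z+q_{\ov Z}=q$, either tail may be used. Define
\begin{equation}\label{e:delta}
\delta_i=q-\chi(\cO_{C_i})-\sum_{Z\in\cT(C_i)}[q_Z],
\qquad J=\prod_{i=1}^N\Jac^{\delta_i}(C_i).
\end{equation}
For a sheaf or family $F$ of any degree, glued from $F_1,\dots,F_N$,
define $\Phi(F)=(\Phi_1(F),\dots,\Phi_N(F))$ by
\begin{equation}\label{e:Phi}
\Phi_i(F)=F_i\Bigl(\sum_{Z\in\cT(C_i)}
\bigl(n_Z(F)-[q_Z]\bigr)P_Z\Bigr).
\end{equation}
If $F$ has degree $d$, then $\Phi_i(F)$ has degree $\delta_i$, by
\eqref{e:tails}.

In order to state the theorem in full, we recall the degrees of
\cite{L}. There the components are numbered so that, for each $i<N$,
there is a tail $X_i$ whose component of highest index is $C_i$. The
$X_i$ are then the $N-1$ tails not containing $C_N$, one for each
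node. The integers $d_j^X$ are the solution of the triangular system
\begin{equation}\label{e:system}
\begin{aligned}
\sum_{C_j\subset X_i}d_j^X&=[q_{X_i}]+1-\chi(\cO_{X_i})\quad(i<N),\\
\sum_{C_j\subset X}d_j^X&=q_X-\chi(\cO_X).
\end{aligned}
\end{equation}
Algorithm 4.4 of \cite{L} cuts $X$ at the node of a tail $Y$ with
$q_Y\in\Z$. It does the same to the resulting curves until none of
them has such a tail. On each final curve $D$, the integers $d_j$ are
the solution of \eqref{e:system} written for $D$ in place of $X$. (The
total degree $q_D-\chi(\cO_D)$ is the one used in the proof and the
examples of \cite{L}.) If no cut is made, then $d_j=d_j^X$.

\begin{theorem}[{\cite[Theorem 4.5]{L}}]\label{t:main}
Let $X=C_1\cup\dots\cup C_N$, $N\ge2$, be a polarized tree-like curve.
Then $d_i=\delta_i$ for all $i$, and there is an isomorphism of
schemes
$$\Jac^d(X)\simeq\prod_{i=1}^N\Jac^{d_i}(C_i)$$
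which sends the class of $F$ to $\Phi(F)$. Moreover:

a) If no $k_{X_i}$ is an integer, that is, if no node is integral,
then $d_i=d_i^X$ and $\Jac^d(X)_s=\Jac^d(X)$. The isomorphism is the
restriction to the components, and it identifies $\jac^d(X)_s$ with
$\prod_i\Pic^{d_i^X}(C_i)$. In particular $\jac^d(X)_s=\Jac^d(X)$ if
all the $C_i$ are smooth.

b) If some $k_{X_i}$ is an integer, then
$\jac^d(X)_s=\Jac^d(X)_s=\emptyset$.
\end{theorem}

Before the proof we illustrate formula \eqref{e:delta}.

\begin{example}
If $d=g-1$, every $q_Z$ is zero. Thus all nodes are integral and
$d_i=g_i-1$, where $g_i$ is the arithmetic genus of $C_i$.
\end{example}

\begin{example}
Let $C_3$ meet three disjoint components $C_1$, $C_2$, $C_4$, as in
\cite[Example 4.8]{L}. For every degree and polarization,
$d_j=\lceil q_{C_j}\rceil-\chi(\cO_{C_j})$ for $j\neq3$, and
$$d_3=q-[q_{C_1}]-[q_{C_2}]-[q_{C_4}]-\chi(\cO_{C_3}).$$
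\end{example}

\subsection{Proof of Theorem \ref{t:main}: the semistable sheaves}

Call a collection of integers $m=(m_Z)$, indexed by the tails,
{\it admissible} if
$$m_Z\le q_Z\quad\text{and}\quad m_Z+m_{\ov Z}\ge q-1
\qquad\text{for all }Z.$$
The conditions at different nodes are independent. At a non-integral
node we have $[q_Z]+[q_{\ov Z}]=q-1$, so the only solution is
$(m_Z,m_{\ov Z})=([q_Z],[q_{\ov Z}])$. At an integral node there are
three solutions:
\begin{equation}\label{e:three}
(q_Z,q_{\ov Z}),\qquad(q_Z-1,q_{\ov Z}),\qquad(q_Z,q_{\ov Z}-1).
\end{equation}
In particular $m^0=([q_Z])$ is admissible.

Let $m$ be admissible, and let $G=(G_1,\dots,G_N)$, where $G_i$ is a
family of degree $\delta_i$ on $C_i$ over $T$. Locally on $T$, let
$S_m(G)$ be the family glued from
$$F_i=G_i\Bigl(\sum_{Z\in\cT(C_i)}([q_Z]-m_Z)P_Z\Bigr)$$
at the nodes where $m_Z+m_{\ov Z}=q-1$.

\begin{lemma}\label{l:list}
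The family $F=S_m(G)$ is semistable of degree $d$, with $n_Z(F)=m_Z$
and $\Phi(F)=G$. Conversely, every glued semistable family of degree
$d$ over a connected base is of this form. In particular, so is every
semistable rank 1 sheaf of degree $d$.
\end{lemma}

\begin{proof}
On each fiber $\chi(F_i)=q-\sum_{Z\in\cT(C_i)}m_Z$. Substitute this in
\eqref{e:chi} for a connected $D$ with $\ell$ components. Each of the
$\ell-1$ interior nodes contributes
$-(m_Z+m_{\ov Z}+\epsilon_{P_Z})=-q$, so
$$\chi(F_D)=q-\sum_{Z\in\cT(D)}m_Z .$$
Taking $D=X$ and $D=\ov Z$ gives $\chi(F)=q$ and $n_Z(F)=m_Z$. Hence
$\Phi(F)=G$, and $F$ is semistable by Lemma \ref{l:tails}.

Conversely, if $F$ is glued and semistable of degree $d$, then
$m=(n_Z(F))$ is admissible by \eqref{e:node} and Lemma \ref{l:tails},
and $F=S_m(\Phi(F))$ by \eqref{e:node} and \eqref{e:Phi}.
\end{proof}

\begin{lemma}\label{l:scaling}
The morphism $u(S_m(G))\colon T\to\Jac^d(X)$ does not depend on $m$.
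\end{lemma}

\begin{proof}
Let $Z$ be a tail with $m_Z\ne[q_Z]$, and write $P=P_Z=C_i\cap C_j$
with $C_j\subset Z$. By \eqref{e:three}, the family $S_m(G)$ is glued
at $P$, and near $P$ we have $F_i=G_i(P)$ and $F_j=G_j$. At all such
nodes, replace the gluing equation by
$$s_i(P)=\lambda\,s_j(P),\qquad\lambda\in\mathbb A^1 .$$
We again get the kernel of a surjection of flat sheaves, hence a
family over $T\times\mathbb A^1$. Over $\lambda\ne0$ it is the
pull-back of $S_m(G)$, by Lemma \ref{l:gluing}(1). Over $\lambda=0$
the equation says that $s_i$ is a section of $G_i$ near $P$, so the
family is $S_{m^0}(G)$. Thus all fibers are semistable. The resulting
morphism $T\times\mathbb A^1\to\Jac^d(X)$ is independent of $\lambda$
on the schematically dense subset $\lambda\neq0$, hence everywhere.
\end{proof}

By Lemma \ref{l:gluing}(1), the locally defined morphisms $u(S_m(G))$
patch. They commute with base change, so by (AK) they define a
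morphism $\gamma\colon J\to\Jac^d(X)$. The last two lemmas give
\begin{equation}\label{e:factor}
u(F)=\gamma(\Phi(F))
\end{equation}
for every glued semistable family $F$ of degree $d$.

Cutting $X$ at all its integral nodes gives connected subcurves, which
we call {\it blocks}.

\begin{lemma}\label{l:blocks}
For a closed point $G$ of $J$, the sheaf $F=S_{m^0}(G)$ is a direct
sum of stable sheaves, one on each block. Moreover $d_i=\delta_i$ for
all $i$.
\end{lemma}

\begin{proof}
Let $D$ be a connected subcurve which meets $\ov D$ only at integral
nodes. A tail $Y$ of $D$ becomes a tail of $X$, with the same node,
after adding some members of $\cT(D)$. Hence $q_Y\in\Z$ if and only if
this node is integral. It follows that the algorithm cuts at the
integral nodes and at no others, so its final curves are the blocks.

The sheaf $F$ is glued from the $G_i$ at the non-integral nodes, so it
is the direct sum of the $F_D$ over the blocks $D$. As a summand of a
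semistable sheaf, $F_D$ is semistable with $\chi(F_D)=q_D$. No tail
$Y$ of $D$ has $q_Y\in\Z$. So Lemma \ref{l:tails} and \eqref{e:node},
applied on $D$, show that $F_D$ is stable and that
$\chi(F_Y)=[q_Y]+1$. By \eqref{e:chi}, the degrees of $F_Y$ and $F_D$
are the sums of the $\delta_j$ over their components. Therefore the
$\delta_j$ satisfy the system \eqref{e:system} for $D$.
\end{proof}

This proves the theorem on closed points. Indeed, $\gamma$ is
surjective by \eqref{e:factor}. It is injective because
$F=S_{m^0}(G)$ is its own graded object and $G_i=F_{C_i}$. In case a),
$m^0$ is the only admissible collection. Thus every semistable sheaf
is stable and invertible at the nodes, and $\Phi$ is the restriction
to the components. Such a sheaf is a line bundle exactly when all its
restrictions are. In case b), \eqref{e:three} shows that every
semistable sheaf has $n_Z=q_Z$ for some $Z$, so none is stable.

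\subsection{Proof of Theorem \ref{t:main}: the scheme structure}

It remains to show that $\gamma$ is an isomorphism, since the other
assertions concern open subschemes. Let $\cM^\circ\subset\cM$ be the
open substack of families which are invertible at all nodes. By Lemma
\ref{l:gluing}(2), formula \eqref{e:Phi} defines a morphism
$\Phi\colon\cM^\circ\to J$. In case a) we have $\cM^\circ=\cM$, and
the next two lemmas are not needed.

Let $p_1,\dots,p_r\colon T\to X$ have disjoint graphs, along which a
family $F'$ is invertible. We write $F'(-p_1-\dots-p_r)$ for the
kernel of the restriction of $F'$ to these graphs. It is a family, and
its formation commutes with base change.

\begin{lemma}\label{l:ideal}
Let $F$ be a family over $T$, let $\tau\in T$ be a closed point, and
let $P_1,\dots,P_r$ be the nodes at which $F_\tau$ is not invertible.
On an \'etale neighborhood of $\tau$ we can write
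$$F\simeq F'(-\sigma_1-\dots-\sigma_r),\qquad\sigma_j(\tau)=P_j,$$
where the family $F'$ is invertible at all nodes.
\end{lemma}

\begin{proof}
Let $P=C_i\cap C_j$ be one of these nodes. Let $B$ be the local ring
of $X\times T$ at $(P,\tau)$, let $K$ be the stalk of $F$ there, and
denote restriction to the fiber over $\tau$ by a subscript $0$. By
Lemma \ref{l:gluing}(3), $K_0=\cO_{C_i,P}\oplus\cO_{C_j,P}$. This
module contains $B_0=B_0\cdot(1,1)$ with quotient $\kappa$.

Lift $(1,1)$ to $e\in K$. By (F), $Be\simeq B$. By Nakayama's lemma,
$K/Be\simeq B/I$ for an ideal $I$ which maps onto the maximal ideal
$\mathfrak m$ of $B_0$. Choose $f\in I$ such that $f_0$ is a local
parameter on both branches. Multiplication by $f$ is a map
$K\to Be\simeq B$ which takes $K_0$ isomorphically onto $\mathfrak m$.
By (F), it is injective with flat cokernel. So, near $(P,\tau)$, the
sheaf $F$ is the ideal of a subscheme $\Gamma$ which is flat over $T$
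with fiber the reduced point $P$. After shrinking, $\Gamma\to T$ is
\'etale.

Replace $T$ by $\Gamma$, and let $\sigma\colon\Gamma\to X$ be the
projection. The graph of $\sigma$ is open and closed in the pull-back
of $\Gamma$. Hence, near this graph, $F$ is isomorphic to its ideal.
Patching the structure sheaf near the graph with $F$ outside it, we
get a family $F'$ with $F\simeq F'(-\sigma)$. Do the same at the other
nodes and shrink $T$.
\end{proof}

\begin{lemma}\label{l:extension}
The substack $\cM^\circ$ is schematically dense in $\cM$, and $\Phi$
extends to a morphism $\cM\to J$.
\end{lemma}

\begin{proof}
Take a semistable family $F$ of degree $d$, write it as in Lemma
\ref{l:ideal}, and let the points move. That is, consider
$$E=F'(-p_1-\dots-p_r)$$
over an open neighborhood $W$ of $(\tau,P_1,\dots,P_r)$ in
$T\times X^r$, where the $p_j$ are the projections to $X$. For $W$
small enough, $E$ is a semistable family of degree $d$, and each value
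of $p_j$ is either $P_j$ or a smooth point of $X$. Near $\tau$, the
morphism $T\to\cM$ factors through $W\to\cM$ by means of
$(\mathrm{id},\sigma_1,\dots,\sigma_r)$. The preimage $W^\circ$ of
$\cM^\circ$ is the locus where all the $p_j$ are smooth points. It is
schematically dense, because $X^r$ is reduced and $W\to X^r$ is flat.

Let $\rho_i\colon X\to C_i$ be the retraction which contracts each
$Z\in\cT(C_i)$ to $P_Z$. Over $W^\circ$ we have
\begin{equation}\label{e:moving}
\Phi_i(E)=\Phi_i(F')\bigl(-\rho_i(p_1)-\dots-\rho_i(p_r)\bigr).
\end{equation}
Indeed, in \eqref{e:Phi} a point $p_j$ on $C_i$ twists the restriction
to $C_i$ by $-p_j$, while a point $p_j$ on $Z\in\cT(C_i)$ lowers $n_Z$
by one. Now $\rho_i(p_j)$ is a smooth point of $C_i$ even when
$p_j=P_j$. So the right-hand side of \eqref{e:moving} is a family over
all of $W$, and it extends $\Phi$ to a morphism $W\to J$.

Applying this at the points of a smooth atlas of $\cM$, we obtain a
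smooth covering by morphisms $T_\alpha\to\cM$, each of which factors
through some $W_\alpha$ as above. A closed substack containing
$\cM^\circ$ pulls back to the whole of $W_\alpha$, hence to the whole
of $T_\alpha$, so it equals $\cM$. This proves the density. The
morphisms $T_\alpha\to W_\alpha\to J$ agree with $\Phi$ over
$\cM^\circ$. By density and flat base change, they agree with one
another on $T_\alpha\times_{\cM}T_\beta$, and so they descend to
$\cM$.
\end{proof}

We can now finish. By (S), the extension of $\Phi$ equals
$\phi\circ u$ for a morphism $\phi\colon\Jac^d(X)\to J$. By
\eqref{e:factor}, $\gamma\phi u=u$ on $\cM^\circ$, hence on $\cM$ by
density. The uniqueness in (S) gives $\gamma\phi=\mathrm{id}$.

For the other composition, choose by \eqref{e:three} an admissible $m$
with $m_Z+m_{\ov Z}=q-1$ at every node. For any $G$ over any base, the
family $S_m(G)$ belongs to $\cM^\circ$, and therefore
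$$\phi\gamma(G)=\phi u(S_m(G))=\Phi(S_m(G))=G .$$
By (AK), $\phi\gamma=\mathrm{id}$. Thus $\phi$ is an isomorphism, and
by \eqref{e:factor} it sends the class of every semistable sheaf $F$
to $\Phi(F)$. \qed

\end{document}
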